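\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Log-optimal configurations of at most $2d$ points in dimension $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the log-optimal configuration of $N$ points on $\Sp^{d-1}$ for all $d<N\leq 2d$. It is unique and consists of $N-d$ mutually orthogonal regular simplexes whose cardinalities differ by at most one. The same configuration is the unique minimizer of the Riesz $s$-energy for $0<s<2$, and the exponent $2$ is sharp. This proves a conjecture of Dragnev and Musin for global minima. For local minima we show that the conjecture is false.
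\end{abstract}

\maketitle

\section{Introduction and main results}

Points that repel each other on a sphere serve as models in physics, coding theory and approximation theory. Good configurations are easy to produce numerically, but their optimality can rarely be proved. In this article we solve the logarithmic problem for every cardinality between those of the simplex and the cross-polytope, in every dimension.

Let $\omega_N=\{\x_1,\dots,\x_N\}$ be a configuration on the unit sphere $\Sp^{d-1}\subset\R^d$, and put $t_{i,j}:=\x_i\cdot\x_j$. Its {\it logarithmic energy} and {\it Riesz $s$-energy} are
\[
E_{\log}(\omega_N):=\sum_{i\neq j}\log\frac1{|\x_i-\x_j|},\qquad
E_s(\omega_N):=\sum_{i\neq j}\frac1{|\x_i-\x_j|^s},
\]
with sums over ordered pairs. The minimizers of $E_{\log}$ are called {\it log-optimal}. They attain
\[
\mathcal P(N,d):=\max_{\omega_N\subset\Sp^{d-1}}\prod_{i<j}|\x_i-\x_j|^2 .
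\]
A configuration is {\it $s$-optimal} if it minimizes $E_s$ for $s>0$, or maximizes $E_s$ for $s<0$. In the latter case points may coincide. Uniqueness is always understood up to orthogonal transformations and relabeling.

The logarithmic problem goes back to Whyte \cite{W}. The regular simplex solves it for $N\leq d+1$, and the cross-polytope for $N=2d$ (Kolushov and Yudin \cite{KY}). Both are universally optimal in the sense of Cohn and Kumar \cite{CK}. The first case between them, five points on $\Sp^2$, was settled by Dragnev, Legg and Townsend \cite{DLT}. Dragnev \cite{D} treated $N=d+2$ for $d=4,5$ and conjectured the answer for all $d$. That conjecture was proved by Dragnev and Musin \cite{DM}, who showed moreover that every local minimum of $d+2$ points consists of two orthogonal regular simplexes. Their argument uses the fact that a matrix built from the force equations has rank one, which is special to $N=d+2$.

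For $N=d+k$, $2\leq k\leq d$, they conjectured that the local minima consist of $k$ mutually orthogonal regular simplexes. The conjecture is recorded in \cite[Section 4]{M} as open for $3\leq k\leq d-1$. Such unions also arise when an energy is minimized only among best packings \cite{M,Al}, whose structure is given by Kuperberg's theorem \cite{K}. For Riesz energies less is known. Schwartz \cite{S1,S2} treated five points on $\Sp^2$ with computer assistance, and already six points on $\Sp^3$ with $s=2$ is listed as an open problem in \cite{DM}.

\begin{definition}
Let $N=d+k$, $1\leq k\leq d$. A configuration $\omega_N\subset\Sp^{d-1}$ is {\it split} of type $\{n_1,\dots,n_k\}$ if it is the union of $k$ regular simplexes with $n_1,\dots,n_k\geq2$ vertices, centered at the origin and lying in mutually orthogonal subspaces. Write
\[
N=km+l,\qquad 0\leq l<k,
\]
so that $m\geq 2$. The {\it balanced} configuration $\omega^*_{N,d}$ is the split configuration with $k-l$ simplexes of $m$ vertices and $l$ simplexes of $m+1$ vertices.
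\end{definition}

Our main result is the following.

\begin{theorem}\label{log}
Let $d<N\leq 2d$. Then $\omega^*_{N,d}$ is the unique log-optimal configuration of $N$ points on $\Sp^{d-1}$, and
\begin{equation}\label{product}
\mathcal P(N,d)=2^{N(N-1)/2}\Big(\frac m{m-1}\Big)^{(k-l)m(m-1)/2}\Big(\frac{m+1}m\Big)^{lm(m+1)/2}.
\end{equation}
\end{theorem}

The proof covers a range of Riesz energies as well, and it locates a transition at $s=2$ in all dimensions $d\geq4$.

\begin{theorem}\label{riesz}
Let $N=d+k$, $1\leq k\leq d$.
\begin{itemize}
\item[(a)] If $0<s<2$, then $\omega^*_{N,d}$ is the unique $s$-optimal configuration.
\item[(b)] The same is true for $-2<s<0$, provided that $k$ divides $N$ or $N\geq 7k$.
\item[(c)] We have $E_2(\omega_N)\geq (N^2-N-d)/2$, with equality exactly for the split configurations, of any type.
\item[(d)] If $s>2$ and $2\leq k\leq d-2$, then $\omega^*_{N,d}$ is not $s$-optimal.
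\end{itemize}
\end{theorem}

\begin{example}
The first new cases of Theorem \ref{log} are seven points on $\Sp^3$, of type $\{2,2,3\}$, and eight and nine points on $\Sp^4$, of types $\{2,3,3\}$ and $\{2,2,2,3\}$. For five points on $\Sp^2$, Theorem \ref{riesz} recovers without a computer Schwartz's result that the bipyramid is optimal for $0<s\leq2$. This includes Thomson's problem $s=1$.
\end{example}

Theorem \ref{log} confirms the Dragnev--Musin conjecture for global minima. It cannot be extended to all local minima.

\begin{theorem}\label{local}
Let $d=30888$ and $N=d+783$. There is a configuration of $N$ points on $\Sp^{d-1}$, no two of them orthogonal, that is a strict local minimum of $E_{\log}$ modulo orthogonal transformations.
\end{theorem}

In view of this, we do not attempt to classify the stationary configurations. We bound the energy from below in terms of the linear dependences among the points. The Gram matrix $G=(t_{i,j})$ has rank at most $d=N-k$. Let $\Pi=(p_{i,j})$ be the orthogonal projection of $\R^N$ onto a $k$-dimensional subspace of $\ker G$, and put $p_i:=p_{i,i}$. The relations $\tr\Pi=k$, $\Pi^2=\Pi$ and $G\Pi=0$ give
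\begin{equation}\label{rows}
\sum_i p_i=k,\qquad \sum_{j\neq i}p_{i,j}^2=p_i(1-p_i),\qquad \sum_{j\neq i}p_{i,j}t_{i,j}=-p_i ,
\end{equation}
where the last two hold for each $i$. In particular $0\leq p_i<1$. Passing to the kernel of the Gram matrix is an idea of Bukh and Cox \cite{BC}. The relations \eqref{rows} were applied to $p$-frame energies by Glazyrin and Park \cite{GP}; see also Xu and Xu \cite{XX}.

A primed sum will run over the ordered pairs $(i,j)$ with $p_{i,j}\neq0$, including those with $i=j$. For such pairs set
\[
\bar p_{i,j}:=\frac{p_i+p_j}2,\qquad
\rho_{i,j}:=\frac{|p_{i,j}|}{\sqrt{p_ip_j}}\in(0,1],\qquad
\delta_{i,j}:=p_{i,j}^2(1-\rho_{i,j}^2).
\]
Note that $\delta_{i,i}=0$. Throughout, $\beta\in[0,1)$ is a parameter, and
\[
\alpha:=1-\beta,\qquad c(p):=\frac1{1-\beta p},\qquad
Q_\beta(\omega_N):=\sum_{i\neq j}\frac{t_{i,j}^2}{1-\alpha t_{i,j}}.
\]
When $\beta=0$ the points are assumed distinct.

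\begin{theorem}\label{bound}
For every configuration of $N=d+k$ points on $\Sp^{d-1}$, $1\leq k\leq d$,
\begin{equation}\label{boundineq}
Q_\beta(\omega_N)\geq\sum_i p_i\,c(p_i)+\frac\alpha2\psum_{i,j}\delta_{i,j}\,\bar p_{i,j}(1+3\beta\bar p_{i,j}).
\end{equation}
If $Q_\beta(\omega_N)=\sum_ip_i\,c(p_i)$ and $\sum_i\x_i=\mathbf 0$, then $\omega_N$ is split, and $1/p_i$ is the number of vertices of the simplex containing $\x_i$.
\end{theorem}

For negative $s$ our estimates do not reach the cases $N<7k$, $k\nmid N$. We expect the same answer there.

\begin{conjecture}
Theorem \ref{riesz}(b) holds for all $1\leq k\leq d$.
\end{conjecture}

Section 2 contains the proof of Theorem \ref{bound}. In Section 3 we prove three lemmas that handle the case when $k$ does not divide $N$. Theorems \ref{log} and \ref{riesz} are derived in Section 4, and Theorem \ref{local} in Section 5.

\section{Proof of the lower bound theorem}

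\begin{proof}[Proof of Theorem \ref{bound}]
Put $c_i:=c(p_i)$ and $\lambda_i:=2c_i-\alpha p_ic_i^2$. Since $\alpha p_ic_i<1$, we have $\lambda_i>0$. Also
\[
\lambda_ip_i-c_i^2p_i(1-p_i)=p_ic_i\big(2-c_i(1-\beta p_i)\big)=p_ic_i .
\]
By \eqref{rows} and symmetry it follows that $Q_\beta(\omega_N)-\sum_ip_ic_i=\sum_{i\neq j}T_{i,j}$, where
\[
T_{i,j}:=\frac{t_{i,j}^2}{1-\alpha t_{i,j}}+\frac{\lambda_i+\lambda_j}2\,p_{i,j}t_{i,j}+\frac{c_i^2+c_j^2}2\,p_{i,j}^2 .
\]
We estimate each term separately. If $p_{i,j}=0$, then $T_{i,j}\geq0$, with equality only for $t_{i,j}=0$.

Suppose that $y:=p_{i,j}\neq0$. Drop the indices from $t_{i,j}$, $\bar p_{i,j}$, $\rho_{i,j}$, and let
\[
\lambda:=\frac{\lambda_i+\lambda_j}2,\qquad C:=\Big(\frac{c_i^2+c_j^2}2\Big)^{1/2},\qquad \tau:=\alpha\bar p\,C>0 .
\]
We have $C\geq(c_i+c_j)/2\geq1+\beta\bar p$. As $c$ is nondecreasing, $(p_ic_i^2+p_jc_j^2)/2\geq\bar p\,C^2$. Hence $0<\lambda\leq C(2-\tau)$, and in particular $\tau<2$. Define
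\[
\eta:=1-\frac\tau2(1-\rho)\in[\rho,1],\qquad z:=C\eta y,\qquad \Lambda:=2C\eta-\alpha C^2\eta^2y .
\]
From $\eta^2y\leq|y|\leq\rho\bar p$ we obtain
\begin{equation}\label{Lambda}
\Lambda\geq C(2\eta-\tau\rho)=C(2-\tau)\geq\lambda .
\end{equation}
Thus $\theta:=\lambda/\Lambda\in(0,1]$. Since $\Lambda y=2z-\alpha z^2$, expanding the square verifies the identity
\begin{equation}\label{squares}
T_{i,j}=\theta\,\frac{\big(t+z(1-\alpha t)\big)^2}{1-\alpha t}
+(1-\theta)\Big(\frac{t^2}{1-\alpha t}+z^2\Big)+C^2y^2(1-\eta^2).
\end{equation}
All three terms are nonnegative. Moreover $1-\eta^2\geq\frac\tau2(1-\rho)(1+\rho)$, so
\[
T_{i,j}\geq\frac\alpha2\,\delta_{i,j}\,\bar p\,C^3\geq\frac\alpha2\,\delta_{i,j}\,\bar p\,(1+3\beta\bar p).
\]
This proves \eqref{boundineq}.

Now assume that $Q_\beta(\omega_N)=\sum_ip_ic_i$, so that every $T_{i,j}$ vanishes. If $p_{i,j}=0$, then $t_{i,j}=0$. If $p_{i,j}\neq0$, then $z\neq0$, and \eqref{squares} forces $\eta=1$, $\theta=1$ and $t+z(1-\alpha t)=0$. Equality in \eqref{Lambda} then gives $y=\bar p$. The squared distance between the $i$-th and $j$-th columns of $\Pi$ is $p_i+p_j-2y=0$, so these columns coincide. Hence $z=p_ic_i$ and
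\[
t_{i,j}=-\frac{z}{1-\alpha z}=-\frac{p_i}{1-p_i}.
\]

If some $p_i$ were zero, $\x_i$ would be orthogonal to all the other points, which is impossible when $\sum_j\x_j=\mathbf 0$. Therefore $p_{i,j}\neq0$ is an equivalence relation on $\{1,\dots,N\}$. On a class of $n$ elements \eqref{rows} gives $p_i=1/n$, so $n\geq2$ and the inner products of distinct points in the class equal $-1/(n-1)$. Different classes are orthogonal, and there are $\sum_ip_i=k$ of them.
\end{proof}

\section{Three auxiliary results}

By convexity, the first sum on the right of \eqref{boundineq} is smallest when all $p_i=k/N$. This would correspond to simplexes with $N/k$ vertices. The lemmas below show that the second sum makes up the difference when $N/k$ is not an integer. Fix an integer $m\geq2$ and put
\[
a:=\frac1m,\qquad b:=\frac1{m+1},\qquad\text{so that}\quad a-b=ab .
\]
The first lemma uses a standard smoothing argument for concave-convex functions (compare \cite[Section 3]{GP}).

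\begin{lemma}\label{smoothing}
Let $e$ be concave on $[0,1]$ with $e(a)=e(b)=0$, and define
\[
f(w):=\begin{cases} m\,e\big((1-w)/m\big), & 0\leq w\leq b,\\ -e(w), & b\leq w\leq1.\end{cases}
\]
If $w_1,\dots,w_N\geq0$ and $\sum_jw_j=1$, then $\sum_jf(w_j)\geq0$.
\end{lemma}

\begin{proof}
The function $f$ is concave and nonnegative on $[0,b]$, vanishes at $0$ and $b$, and is convex on $[b,1]$. If two of the $w_j$ lie in $(0,b)$, move them apart, keeping their sum fixed, until one reaches $0$ or $b$. This does not increase $\sum_jf(w_j)$. So we may assume that at most one entry $w$ lies in $(0,b)$, and we put $w=0$ if there is none. Let $n\geq1$ be the number of entries in $[b,1]$. By Jensen's inequality
\[
\sum_jf(w_j)\geq f(w)-n\,e\big((1-w)/n\big).
\]
For $n=m$ the right-hand side is zero. For $n>m$ we have $(1-w)/n\leq b$, and for $n<m$ we have $(1-w)/n\geq m/(m^2-1)>a$. In both cases $e((1-w)/n)\leq0\leq f(w)$.
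\end{proof}

For $0<\beta<1$ let $\ell_\beta$ be the affine function that agrees with $p\,c(p)$ at $p=a$ and $p=b$. The difference
\begin{equation}\label{e}
e_\beta(p):=\ell_\beta(p)-p\,c(p)=\beta\,c(a)c(b)c(p)\,(a-p)(p-b)
\end{equation}
is strictly concave on $[0,1]$. Put $W_\beta:=\beta\,c(a)^2c(b)$ and
\[
r(q):=\begin{cases} ab-\dfrac{(1-a)(a-q)(b-q)}{q(1-q)}, & 0<q\leq b,\\[2mm] aq, & b\leq q\leq 1.\end{cases}
\]

\begin{lemma}\label{rounding}
For every orthogonal projection $\Pi=(p_{i,j})$ and $0<\beta<1$,
\[
\sum_ie_\beta(p_i)\leq W_\beta\psum_{i,j}\delta_{i,j}\,\frac{r(p_i)+r(p_j)}2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be the function of Lemma \ref{smoothing} for $e=e_\beta$, and put $U(w):=f(w)/w$ and $V(q):=e_\beta(q)/q$. If $p_i>0$, the numbers $p_{i,j}^2/p_i$, $j=1,\dots,N$, add up to one, and the nonzero ones equal $\rho_{i,j}^2p_j$. Apply Lemma \ref{smoothing} to them, multiply by $p_i$ and sum over $i$ to get
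\[
0\leq\psum_{i,j}p_{i,j}^2\,U(\rho_{i,j}^2p_j).
\]
On the other hand, $\sum_ip_{i,j}^2=p_j$ and $e_\beta(0)<0$ give
\[
\sum_je_\beta(p_j)\leq\psum_{i,j}p_{i,j}^2\,V(p_j).
\]
Add the two inequalities. As $\delta_{i,j}=\delta_{j,i}$, it remains to prove that
\begin{equation}\label{pointwise}
V(q)+U(\rho^2q)\leq(1-\rho^2)\,W_\beta\,r(q),\qquad 0<q,\rho\leq1 .
\end{equation}
From \eqref{e} we find that
\begin{equation}\label{U}
U(w)=a\beta\,c(a)c(b)\,c\big(a(1-w)\big)\,(b-w)\leq aW_\beta(b-w),\qquad 0<w\leq b .
\end{equation}

Suppose first that $q\geq b$, and let $w=\rho^2q$. The function $V$ is concave, because $V(q)=\mathrm{const}+e_\beta(0)/q-c(q)$. Also $V(b)=0$ and $V'(b)=a\beta\,c(a)c(b)^2\leq aW_\beta$. Hence $V'\leq aW_\beta$ on $[b,1]$. If $w\geq b$, then
\[
V(q)+U(w)=V(q)-V(w)\leq aW_\beta(q-w).
\]
If $w<b$, the same bound follows from $V(q)\leq aW_\beta(q-b)$ and \eqref{U}. This is \eqref{pointwise}.

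Suppose next that $q<b$. The function $f+e_\beta$ is concave on $[0,b]$, and it vanishes at $b$ together with its left derivative. So it is nonpositive there, that is, $U(q)\leq-V(q)$. By \eqref{U}, $U$ is a product of nonnegative decreasing convex functions on $[0,b]$, hence convex, and $U(0)=abW_\beta$. Therefore
\[
V(q)+U(\rho^2q)\leq V(q)+\rho^2U(q)+(1-\rho^2)U(0)\leq(1-\rho^2)\big(V(q)+abW_\beta\big).
\]
Finally,
\[
V(q)=-W_\beta\,\frac{1-\beta a}{1-\beta q}\cdot\frac{(a-q)(b-q)}q
\qquad\text{and}\qquad\frac{1-\beta a}{1-\beta q}\geq\frac{1-a}{1-q},
\]
so $V(q)+abW_\beta\leq W_\beta\,r(q)$.
\end{proof}

The third lemma compares the weights of $\delta_{i,j}$ in Theorem \ref{bound} and Lemma \ref{rounding} after averaging over $\beta$. For $-2<s<2$ put $\sigma:=s/2$, and let $\nu_s$ be the probability measure on $(0,1)$ with density proportional to $\beta^{-\sigma}(1-\beta)^{1+\sigma}$. Define
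\[
\Gamma(p):=\frac p2\int\alpha(1+3\beta p)\,d\nu_s(\beta),\qquad W:=\int W_\beta\,d\nu_s(\beta).
\]

\begin{lemma}\label{comparison}
Suppose that $0\leq s<2$, or that $-2<s<0$ and $m\geq7$. Then for all $q_1,q_2\in(0,1]$
\[
W\,\frac{r(q_1)+r(q_2)}2<\Gamma\Big(\frac{q_1+q_2}2\Big).
\]
\end{lemma}

\begin{proof}
We begin with the estimate
\begin{equation}\label{rlinear}
r(q)\leq\frac{49}{48}\,aq,\qquad 0<q\leq1 .
\end{equation}
Only $q<b$ needs proof. Then $(a-q)/(1-q)\geq(a-b)/(1-b)=a^2$, and with $y:=b/q>1$ we get
\[
\frac{r(q)}{aq}\leq y\big(1-(1-a^2)(y-1)\big)\leq\frac{y(7-3y)}4\leq\frac{49}{48}.
\]

Let $m\geq7$. Since $\int\beta\,d\nu_s=(1-\sigma)/3<2/3$, we have $\Gamma(p)>p/6$ and
\[
aW\leq\frac23\cdot\frac a{(1-a)^2(1-b)}=\frac23\cdot\frac{m+1}{(m-1)^2}\leq\frac4{27}.
\]
As $\frac{49}{48}\cdot\frac4{27}<\frac16$, the claim follows from \eqref{rlinear}.

Now let $0\leq s<2$. We show that
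\begin{equation}\label{Gamma}
\Gamma(p)>W\Big(\frac5{12}\,p+\frac5{16}\,p^2\Big),\qquad p>0 .
\end{equation}
Since $W_\beta$ is largest for $m=2$, it is enough to show that $\int\Phi\,d\nu_s>0$, where
\[
\Phi(\beta):=\frac{(1-\beta)(1+3\beta p)}2-\Big(\frac5{12}+\frac{5p}{16}\Big)\frac\beta{(1-\beta/2)^2(1-\beta/3)} .
\]
By partial fractions,
\[
\int_0^1\frac{\beta(1-\beta)\,d\beta}{(1-\beta/2)^2(1-\beta/3)}=132\log2-72\log3-12=0.3953\ldots<\frac25 ,
\]
and therefore
\[
\int_0^1\Phi(\beta)(1-\beta)\,d\beta>\frac16+\frac p8-\frac25\Big(\frac5{12}+\frac{5p}{16}\Big)=0 .
\]
The quotient $\Phi(\beta)/\beta$ is decreasing, so $\Phi$ changes sign once, from plus to minus, at some $\beta_0\in(0,1)$. The function $\chi(\beta):=((1-\beta)/\beta)^\sigma$ is nonincreasing, whence $\Phi\chi\geq\chi(\beta_0)\Phi$. The density of $\nu_s$ is proportional to $(1-\beta)\chi(\beta)$, and \eqref{Gamma} follows.

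If $m\geq3$, then \eqref{rlinear} gives $r(q)\leq\frac{49}{144}q<\frac5{12}q$, and we are done by \eqref{Gamma}.

If $m=2$, let $L(p):=\frac58p-\frac5{144}$, the tangent to the convex function $\frac5{12}p+\frac5{16}p^2$ at $p=1/3$. By \eqref{Gamma} it suffices to check that $r\leq L$. For $q\geq1/3$ we have $L(q)-r(q)=\frac q8-\frac5{144}>0$. For $q\leq1/3$,
\[
r(q)=\frac23-\frac1{12q}-\frac1{6(1-q)}\qquad\text{and}\qquad\frac1{1-q}\geq\frac34+\frac94\,q ,
\]
so that
\[
L(q)-r(q)\geq q+\frac1{12q}-\frac{83}{144}\geq\frac1{\sqrt3}-\frac{83}{144}>0 ,
\]
because $3\cdot83^2=20667<20736=144^2$.
\end{proof}

\section{The optimal configurations}

For $s>-2$ and $\sigma=s/2$ let $h_s(t):=((1-t)^{-\sigma}-1)/\sigma$, with $h_0(t):=-\log(1-t)$. Since $|\x_i-\x_j|^2=2(1-t_{i,j})$, a configuration is $s$-optimal (log-optimal if $s=0$) exactly when it minimizes
\[
H_s(\omega_N):=\sum_{i\neq j}h_s(t_{i,j})=\Big|\sum_i\x_i\Big|^2-N+\sum_{i\neq j}\big(h_s(t_{i,j})-t_{i,j}\big).
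\]
For a split configuration let $n(i)$ be the number of vertices of the simplex containing $\x_i$. The inner products in this simplex equal $-1/(n(i)-1)$, and so
\begin{equation}\label{splitvalue}
\sum_i\x_i=\mathbf 0,\qquad\sum_i\frac1{n(i)}=k,\qquad Q_\beta(\omega_N)=\sum_i\frac1{n(i)}\,c\Big(\frac1{n(i)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{log} and of Theorem \ref{riesz}(a),(b)]
Let $-2<s<2$. In terms of rising factorials, $\int\alpha^n\,d\nu_s=(2+\sigma)_n/(3)_n$. Hence for $|t|<1$
\[
h_s(t)-t=\frac{1+\sigma}2\sum_{n\geq0}\frac{(2+\sigma)_n}{(3)_n}\,t^{n+2}=\frac{1+\sigma}2\int\frac{t^2}{1-\alpha t}\,d\nu_s(\beta).
\]
The two outer expressions also agree at $t=\pm1$, by monotone convergence. Thus
\begin{equation}\label{mixture}
H_s(\omega_N)=\Big|\sum_i\x_i\Big|^2-N+\frac{1+\sigma}2\int Q_\beta(\omega_N)\,d\nu_s(\beta).
\end{equation}

We use Section 3 with $m=\lfloor N/k\rfloor$. In $\omega^*_{N,d}$ each $1/n(i)$ is $a$ or $b$. As $\ell_\beta$ is affine, \eqref{splitvalue} and \eqref{rows} show that
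\[
Q_\beta(\omega^*_{N,d})=N\ell_\beta(k/N)=\sum_i\ell_\beta(p_i),
\]
where the $p_i$ belong to an arbitrary configuration $\omega_N$. With $e:=\int e_\beta\,d\nu_s$, Theorem \ref{bound} now yields
\begin{equation}\label{final}
\int\big(Q_\beta(\omega_N)-Q_\beta(\omega^*_{N,d})\big)\,d\nu_s\geq\psum_{i,j}\delta_{i,j}\,\Gamma(\bar p_{i,j})-\sum_ie(p_i).
\end{equation}
The right-hand side is nonnegative, and it is positive unless all $\delta_{i,j}$ vanish. Indeed, if $k$ divides $N$, then $\sum_ie(p_i)\leq Ne(a)=0$ by Jensen's inequality. In the remaining cases this follows from Lemma \ref{rounding}, integrated against $\nu_s$, and Lemma \ref{comparison}. By \eqref{mixture} we conclude that $H_s(\omega_N)\geq H_s(\omega^*_{N,d})$.

Suppose that equality holds. Then $\sum_i\x_i=\mathbf 0$, both sides of \eqref{final} are zero, all $\delta_{i,j}$ vanish, and $\sum_ie(p_i)=0$. Consequently $Q_\beta(\omega_N)=\sum_ip_i\,c(p_i)$ for almost every $\beta$. By Theorem \ref{bound}, $\omega_N$ is split and $p_i=1/n(i)$. By \eqref{e}, $e(1/n)$ is zero for $n=m,m+1$ and negative for all other integers $n\geq2$. So every $n(i)$ is $m$ or $m+1$, and $\omega_N$ is balanced.

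Formula \eqref{product} follows because the squared distances in a split configuration are $2n/(n-1)$ within a simplex of $n$ vertices and $2$ between different simplexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}(c),(d)]
(c) Here $h_2(t)-t=t^2/(1-t)$, so
\[
2E_2(\omega_N)=N(N-1)+\Big|\sum_i\x_i\Big|^2-N+Q_0(\omega_N).
\]
Theorem \ref{bound} with $\beta=0$ gives $Q_0(\omega_N)\geq\sum_ip_i=N-d$, which proves the inequality. The same theorem shows that equality forces $\omega_N$ to be split, and \eqref{splitvalue} gives the converse.

(d) For a split configuration of type $\{n_1,\dots,n_k\}$ we have $\sigma H_s=\sum_j\Theta(n_j)$, where $\Theta(x):=x^{1-\sigma}(x-1)^{1+\sigma}-x(x-1)$. For $\sigma>1$ and $x>1$,
\[
\Theta'''(x)=\sigma(\sigma^2-1)\,x^{-\sigma-2}(x-1)^{\sigma-2}>0,\qquad\lim_{x\to\infty}\Theta''(x)=0,
\]
so $\Theta$ is strictly concave. (A similar computation for $s=0$ appears in \cite[Section 3]{D}.) If $2\leq k\leq d-2$, the balanced configuration contains two simplexes with $n\geq n'\geq3$ vertices. Replacing them by simplexes with $n+1$ and $n'-1$ vertices strictly lowers the energy.
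\end{proof}

\section{A local minimum that is not split}

We need one known fact (see \cite[Chapters 5 and 10]{BVM}). The commuting graph of the $3$-transpositions of the Fischer group $\mathrm{Fi}_{23}$ is strongly regular with parameters $(31671,3510,693,351)$, and the neighbors of any vertex induce a strongly regular graph with parameters $(3510,693,180,126)$. The parameters determine the spectra. The first graph has eigenvalues $3510$, $351$, $-9$ with multiplicities $1$, $782$, $30888$. The second has eigenvalues $693$ (simple), $63$ and $-9$. Our configuration is the usual spherical embedding \cite{DGS} of the first graph in its largest eigenspace.

\begin{proof}[Proof of Theorem \ref{local}]
Let $A$ be the adjacency matrix of the first graph and $J$ the all-ones matrix. Let $F$ and $K$ be the orthogonal projections onto the eigenspaces of $351$ and $-9$. With $N=31671=9\cdot3519$ and $d=30888$ we have
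\begin{equation}\label{idempotents}
I=J/N+F+K,\qquad 360F=A+9I-J/9 .
\end{equation}
So $G:=(N/d)K$ is the Gram matrix of a configuration $\omega_N\subset\Sp^{d-1}$ in which $t_{i,j}$, $i\neq j$, depends only on whether $i$ and $j$ are adjacent. From $AG=-9G$ and $JG=0$ we find $t_{i,j}=-1/390$ for adjacent pairs and $t_{i,j}=1/3520$ for the others. The corresponding values of $1-t_{i,j}$ are $u:=391/390$ and $v:=3519/3520$. Put $\mu:=u/v=352/351$.

We use the trace inner product of matrices and its norm. For a matrix $M$, write $M_0$, $M_1$, $M_2$ for its parts supported on the diagonal, on the adjacent pairs and on the remaining pairs.

{\it Step 1: expansion of the energy.} Let $\omega_N'\subset\Sp^{d-1}$ have Gram matrix $G+\Delta$, with $\Delta$ small. Then $\Delta_0=0$. For $i\neq j$ we have $uv/(1-t_{i,j})=u+v-1+t_{i,j}$, so Taylor's formula gives
\[
2uv\big(E_{\log}(\omega_N')-E_{\log}(\omega_N)\big)=(u+v-1)\langle J,\Delta\rangle+\langle G,\Delta\rangle+\frac D2+O(\|\Delta\|^3),
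\]
where $D:=\mu^{-1}\|\Delta_1\|^2+\mu\|\Delta_2\|^2$. By \eqref{idempotents} and $\tr\Delta=0$,
\[
\langle G,\Delta\rangle=-\frac1d\langle J,\Delta\rangle-\frac Nd\tr(F\Delta F).
\]
Here $\langle J,\Delta\rangle=\langle J,G+\Delta\rangle\geq0$ and $u+v-1>1/d$. The matrix $G+\Delta$ has rank at most $d$, and its compression to the range of $K$ is $(N/d)I+O(\|\Delta\|)$, which is invertible. The Schur complement of this block therefore vanishes, and
\[
\frac Nd\tr(F\Delta F)=\|Z\|^2+O(\|\Delta\|^3),\qquad Z:=K\Delta F .
\]
Altogether,
\begin{equation}\label{expansion}
2uv\big(E_{\log}(\omega_N')-E_{\log}(\omega_N)\big)\geq\frac D2-\|Z\|^2-O(\|\Delta\|^3).
\end{equation}

{\it Step 2: an estimate on neighborhoods.} Let $\mathbf z$ be in the range of $F$ and let $i$ be a vertex. The mean of $\mathbf z$ over the neighbors of $i$ is $351z_i/3510=z_i/10$. Put $y_j:=z_j-z_i/10$ for $j$ adjacent to $i$, and $y_j:=0$ otherwise. The entries of $\mathbf y$ add up to zero, so $\mathbf y\cdot A\mathbf y\leq63|\mathbf y|^2$. By \eqref{idempotents}, $|F\mathbf y|^2=\mathbf y\cdot F\mathbf y\leq|\mathbf y|^2/5$. Then $|\mathbf y|^2=\mathbf y\cdot\mathbf z=F\mathbf y\cdot\mathbf z\leq|\mathbf y||\mathbf z|/\sqrt5$, and
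\begin{equation}\label{neighbors}
\sum_jA_{i,j}z_j^2=\frac{3510}{100}\,z_i^2+|\mathbf y|^2\leq36z_i^2+\frac15|\mathbf z|^2 .
\end{equation}

{\it Step 3: conclusion.} Let $S:=Z+Z^T$. Since $FK=0$, we have $\|S\|^2=2\|Z\|^2=\langle S,\Delta\rangle$. The rows of $Z$ lie in the range of $F$. Applying \eqref{neighbors} to the $i$-th row and the vertex $i$, and summing over $i$, we get
\[
\|S_1\|^2\leq4\|Z_1\|^2\leq144\|Z_0\|^2+\frac45\|Z\|^2=36\|S_0\|^2+\frac25\|S\|^2 .
\]
As $36(\mu^2-1)<1$, it follows that
\[
\mu\|S_1\|^2+\mu^{-1}\|S_2\|^2=\mu^{-1}\big(\|S\|^2-\|S_0\|^2+(\mu^2-1)\|S_1\|^2\big)\leq\kappa\|S\|^2,
\]
where $\kappa:=(2\mu^2+3)/(5\mu)$. We have $\kappa<1$ because $1<\mu<3/2$. By the Cauchy--Schwarz inequality,
\[
\|S\|^4=\big(\langle S_1,\Delta_1\rangle+\langle S_2,\Delta_2\rangle\big)^2\leq\kappa\|S\|^2D ,
\]
so $\|Z\|^2\leq\kappa D/2$. The right-hand side of \eqref{expansion} is thus at least
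\[
\frac{1-\kappa}{2\mu}\|\Delta\|^2-O(\|\Delta\|^3),
\]
which is positive for small $\Delta\neq0$. Finally, $\Delta=0$ only if $\omega_N'$ is an orthogonal image of $\omega_N$.
\end{proof}

\end{document}
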